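\documentclass[10pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{bm}
\usepackage{thmtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\declaretheorem[name=Proposition, numberwithin=section]{proposition}
\declaretheorem[name=Theorem, sibling=proposition]{theorem}
\declaretheorem[name=Lemma, sibling=proposition]{lemma}
\theoremstyle{definition}
\declaretheorem[name=Remark, sibling=proposition]{remark}

\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\D}{\mathsf{D}}
\renewcommand{\L}{\mathsf{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\OU}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\numberwithin{equation}{section}

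\title[Nonlinear divergence-type equations with Rosenblatt noise]{On the global solvability of nonlinear divergence-type equations driven by the Rosenblatt process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, stochastic differential equations with multiplicative Hermite noise are studied, the integral being of divergence type. For the Rosenblatt process with Hurst parameter $H>2/3$, a global solution is constructed whenever the drift is Lipschitz and the diffusion coefficient is bounded, nondecreasing, and sufficiently smooth. It is the common limit, at an explicit rate, of the unique solutions to the equations with regularized noise. For a linear diffusion coefficient, every $H\in(1/2,1)$ is covered, and it is shown that both the monotonicity and the order of the noise matter.
\end{abstract}

\keywords{Hermite process, Rosenblatt process, divergence integral, Skorokhod equation, Malliavin calculus, nonlinear diffusion.}

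\subjclass[2020]{60G22; 60H07; 60H10; 35K65}

\maketitle

\section{Introduction}

A stochastic integral earns its place in modeling through the equations that can be solved with it. The basic one is
\begin{equation}
\label{eq:SDE}
X_t=x+\int_0^t b(X_s)\,\d s+\int_0^t\sigma(X_s)\,\delta Z_s,\quad t\in[0,T].
\end{equation}
If $Z$ is not a semimartingale, the last term can be read either pathwise or as a divergence-type (Skorokhod) integral. The second choice keeps the noise term centered, as in the It\^o theory, but the equation becomes much harder: the standard bounds for the integral involve Malliavin derivatives of the integrand, so that the Picard iteration loses regularity at each step.

This difficulty is present already for the fractional Brownian motion (abbr.\ FBM). There, linear diffusion coefficients can be treated by chaos expansions or by the anticipating Girsanov transformation of \cite{Buc94}; see \cite{JieMa09,LeoSan07,NouTud06}. For nonlinear coefficients, a solution up to a random time is found in \cite{Hu18}; see also \cite{DjoOks23} for a white noise approach.

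The Hermite processes (abbr.\ HP) $Z^{H,k}$ of order $k\geq2$ are the non-Gaussian counterparts of the FBM that appear in the non-central limit theorem \cite{DobMaj79,Taq79}. The one of order $k=2$ is the Rosenblatt process (abbr.\ RP), and its divergence-type calculus is developed in \cite{Arr15,CouDunDun22,Tud08}. For an arbitrary order, \v{C}oupek, K\v{r}\'i\v{z}, and Svoboda \cite{CKS25} construct the integral on the space $\L^{k,\frac1H}=L^{\frac1H}([0,T],\D^{k,\frac1H})$ and compute its $1/H$-variation, with models with multiplicative noise in view. However, the HP-driven equations that have been solved so far have additive noise (e.g., \cite{CouKriMas24,MaeTud07}) or are understood pathwise (e.g., \cite{Lec26,LooNacNou26}). To our knowledge, no existence result is available for equation \eqref{eq:SDE} with $k\geq2$ and a nonlinear $\sigma$. One is thus led to ask whether such models exist at all.

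The main result of the article, \autoref{thm:main}, shows that they do. If $Z$ is the RP with $H>2/3$, $b$ is Lipschitz, and $\sigma$ is bounded and nondecreasing with $\sqrt{\sigma'}$ Lipschitz, then equation \eqref{eq:SDE} has an adapted solution $X$ on every interval $[0,T]$. No smallness is assumed and $\sigma'$ may vanish. The solution is canonical: if the noise is averaged at a time scale $\tau$, the resulting equation has exactly one solution $X^\tau$, and
\[
\sup_{t\in[0,T]}\E|X_t-X_t^\tau|\lesssim\tau^{\frac{3H}{2}-1}
\]
whichever way the averaging is done. The unusual assumptions reflect real obstructions. For $\sigma(x)=\lambda x$, we show in \autoref{thm:linear} that the equation with the RP is globally well-posed if $\lambda>0$, that its solution has a finite lifespan if $\lambda<0$, and that no solution has a moment of order $p>1$ if $k\geq3$. In particular, for $k\geq3$, even the linear equation has no solution in $\L^{k,\frac1H}$.

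The proof treats equation \eqref{eq:SDE} as a partial differential equation of order $k$ on the Wiener space. For $k=2$, its leading part is $\partial_tX=\nabla_{K_t}^2\sigma(X)$, where $K_t$ is the Volterra kernel of the noise. This is an equation of porous medium type. It is forward parabolic exactly when $\sigma'\geq0$, and its natural space is $L^1(\Omega)$. The obstacle is that $K_t$ is not square integrable. Hence the diffusion acts outside the Cameron--Martin space, and the bounds for the regularized equations diverge as $\tau\to0$. We overcome this by a stability estimate (\autoref{prop:stab}) in which two kernels need to be close only in a weak sense; this gains a power of $\tau$ that outweighs the divergence. Several tools are borrowed from the theory of degenerate parabolic equations: the Kato inequality \cite{Kat72}, the doubling of variables \cite{Kru70,Kuz76}, the completion of the square from \cite{CocGri99}, and the uniqueness argument of \cite{BreCra79}. The variables are doubled by a small Gaussian rotation, a device known from \cite{Pis86} and used for continuity equations on the Wiener space in \cite{AmbFig09}.

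Some questions are left open. For nonlinear $\sigma$, our estimate does not reach $H\in(1/2,2/3]$, and we do not claim that $X$ is the only solution apart from those obtained by regularization. The integral in \eqref{eq:SDE} is the extension by duality of the one from \cite{CKS25}; we do not show that $\sigma(X)\in\L^{2,\frac1H}$.

\emph{Organization of the article.} The notation, the notion of solution, and the regularized equations are introduced in \autoref{sec:prelim}. \autoref{thm:main} is stated and proved in \autoref{sec:main}, and the linear equation is the subject of \autoref{sec:linear}. The lemmas on the regularized equations are collected in \autoref{sec:app}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions and notation}
The symbol $A\lesssim B$ means that $A\leq cB$ with a finite constant $c$ whose admissible dependence is specified where it matters. We fix $T\in(0,\infty)$ and put $\h:=L^2([0,T])$, with norm $\|\cdot\|$. The pairing $\ip{g}{h}:=\int_0^Tg(y)h(y)\,\d y$ is used whenever the integral converges absolutely.

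\subsection{Some notions from the Malliavin calculus}
Our reference is \cite{Nua06}. Let $W$ be a Wiener process on $[0,T]$ that generates the $\sigma$-algebra of a complete probability space $(\Omega,\mathcal F,\P)$, let $(\mathcal F_t)$ be its augmented filtration, and let $I$ be the Wiener--It\^o integral. Consider the random variables
\[
F=\varphi(I(h_1),\ldots,I(h_n)),\quad \varphi\in C^\infty(\R^n),\ h_1,\ldots,h_n\in\h .
\]
We write $F\in\mathcal P$ if $\varphi$ and its derivatives grow at most polynomially, $F\in\mathcal S_b$ if they are bounded, and $F\in\mathcal S_{\infty,b}$ if, in addition, every $h_i$ is continuous. For $F\in\mathcal P$ and $g\in\h$, set
\[
\nabla_gF:=\ip{DF}{g},\qquad \delta_gF:=I(g)F-\nabla_gF,\qquad \OU F:=-\delta(DF),
\]
where $D$ is the Malliavin derivative and $\delta$ is the divergence. Thus $\delta_g^kF=\delta^k(Fg^{\otimes k})$, and $\OU$ is the Ornstein--Uhlenbeck operator. If $F\in\mathcal S_{\infty,b}$, then $\nabla_gF$ is defined for every $g\in L^1([0,T])$. For $F,G\in\mathcal P$ and $f,g\in\h$, we have
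\begin{gather}
\label{eq:duality}
\E[G\,\delta_gF]=\E[F\,\nabla_gG],\qquad \E[G\,\OU F]=-\E\ip{DF}{DG},\\
\label{eq:comm}
\nabla_g\delta_f^2F=\delta_f^2\nabla_gF+2\ip{f}{g}\delta_fF,\qquad \nabla_g\OU F=(\OU-1)\nabla_gF .
\end{gather}
We will also use the weighted norm
\[
\|Y\|_*:=\sup_{\|g\|\leq1}\E\big[(1+I(g)^2)|Y|\big],
\]
which satisfies $\E|Y|\leq\|Y\|_*$ and $\E|I(g)Y|\leq\|g\|\,\|Y\|_*$.

\subsection{Definition of Hermite processes}
Let $H\in(1/2,1)$ and $k\in\N$, and put $\alpha:=2(1-H)/k$. For $t\in(0,T]$, define
\[
K_t(y):=c\left(\frac ty\right)^{\frac{1-\alpha}{2}}(t-y)^{-\frac{1+\alpha}{2}}\bm 1_{(0,t)}(y).
\]
By the computation in the proof of \cite[Lemma 2.1]{CKS25}, the constant $c>0$ can be chosen so that
\begin{equation}
\label{eq:cov}
\ip{K_t}{K_s}=\left(\frac{H(2H-1)}{k!}\right)^{\frac1k}|t-s|^{-\alpha},\quad s\neq t .
\end{equation}
The function $K_t$ is integrable but does not belong to $\h$. For $h\in C([0,T])$, the substitution $y=tz$ shows that $t\mapsto\ip{K_t}{h}$ is continuous on $[0,T]$, with $K_0:=0$. The HP of order $k$ with Hurst parameter $H$ is
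\[
Z_t^{H,k}:=\delta^k\left(\int_0^tK_s^{\otimes k}\,\d s\right),\quad t\in[0,T].
\]

\subsection{Stochastic integral and the notion of solution}
In \cite{CKS25}, the integral of an $\mathcal S_{\infty,b}$-valued step process $g$ over $[0,t]$ is defined as $\delta^k(\int_0^tg_sK_s^{\otimes k}\d s)$, and it is extended to a bounded operator from $\L^{k,\frac1H}$ to $L^{\frac1H}(\Omega)$. By duality and continuity, it satisfies
\begin{equation}
\label{eq:extended}
\E\left[F\int_0^tg_s\,\delta Z_s^{H,k}\right]=\int_0^t\E\big[g_s\nabla_{K_s}^kF\big]\d s,\quad F\in\mathcal S_{\infty,b}.
\end{equation}
The right-hand side makes sense for every $g\in L^1([0,T]\times\Omega)$, and at most one integrable random variable satisfies \eqref{eq:extended}. If there is one, we take it as the definition of the integral, as is done for the FBM in \cite{CheNua05}. Accordingly, for Lipschitz $b$ and $\sigma$, a \emph{solution} to equation \eqref{eq:SDE} with $Z=Z^{H,k}$ is a map $X\in C([0,T],L^1(\Omega))$ such that
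\begin{equation}
\label{eq:weak}
\E[FX_t]=x\E F+\int_0^t\E\big[b(X_s)F+\sigma(X_s)\nabla_{K_s}^kF\big]\d s,\quad t\in[0,T],\ F\in\mathcal S_{\infty,b}.
\end{equation}

\subsection{Regularized equations}
Let $k=2$, so that $\alpha=1-H$. We consider coefficients that satisfy the following condition.
\begin{enumerate}[label=(A)]
\item\label{A} The function $b:\R\to\R$ is Lipschitz. The function $\sigma\in C^1(\R)$ is bounded and nondecreasing, and $\varsigma:=\sqrt{\sigma'}$ is Lipschitz.
\end{enumerate}
Then $\varsigma$ is square integrable and bounded. Examples are $\sigma=\arctan$ and, more generally, every nondecreasing $\sigma\in C_b^3(\R)$.

A \emph{step kernel} is a piecewise constant map $\Gamma:[0,T]\to\h$. Replacing $K$ by $\Gamma$ in \eqref{eq:weak} defines what we mean by a solution to the equation
\begin{equation}
\label{eq:reg}
\partial_tY_t=\delta_{\Gamma_t}^2\sigma(Y_t)+b(Y_t),\quad Y_0=x .
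\end{equation}
This is equation \eqref{eq:SDE} driven by the process $\int_0^t(I(\Gamma_s)^2-\|\Gamma_s\|^2)\,\d s$. By approximating the functions $h_i$ in $\h$, we may test it with any $F\in\mathcal S_b$.

Fix $A\geq1$. For $\tau\in(0,T]$, a \emph{$\tau$-regularization} of $K$ is a step kernel of the form
\[
\Gamma_t=\int_0^T\phi_t(r)K_r\,\d r,
\]
where $\phi_t$ is a probability density on $[0,T]$ that is bounded by $A/\tau$ and vanishes outside $[t-\tau,t+\tau]$.

\begin{remark}
If $\tau=T2^{-n}$ and $\phi_t$ is uniform on the dyadic interval that contains $t$, we speak of the \emph{dyadic} regularization. At the dyadic points, its driving process equals $\tau^{-1}$ times the centered quadratic variation of the FBM $I(\int_0^tK_s\d s)$. This is the classical approximation of the RP from the non-central limit theorem.
\end{remark}

A step kernel $\Gamma$ is called \emph{$(\kappa,M)$-admissible}, where $\kappa\geq1$, if
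\begin{equation}
\label{eq:adm}
\|\Gamma_t\|\leq\kappa,\qquad|\ip{\Gamma_t}{\Gamma_s}|\leq M|t-s|^{-\alpha},\quad s,t\in[0,T],\ s\neq t.
\end{equation}
Every step kernel is admissible for some $\kappa$ and $M$. The coefficients are called \emph{smooth} if they satisfy \ref{A} with $\varsigma\in C_c^\infty(\R)$ and $b'\in C_b^\infty(\R)$. For smooth coefficients, $\nu\in(0,1]$, and an $\mathcal S_b$-valued step process $f$, we consider the \emph{viscous equation}
\begin{equation}
\label{eq:visc}
\partial_tu_t=\delta_{\Gamma_t}^2\sigma(u_t)+b(u_t)+f_t+\nu\OU u_t,\quad u_0=x .
\end{equation}
By \autoref{lem:smooth}, it has a solution with values in $\mathcal P$, and its regularity justifies the differentiations and integrations by parts below. In all estimates for equation \eqref{eq:visc}, the implicit constants depend only on
\begin{equation}
\label{eq:constants}
T,\quad H,\quad M,\quad\|\sigma\|_\infty,\quad\|\varsigma\|_\infty,\quad\Lip(\varsigma),\quad\Lip(b).
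\end{equation}

\section{Solvability of the nonlinear equation driven by the RP}
\label{sec:main}

Throughout this section, $k=2$. The main result reads as follows.

\begin{theorem}
\label{thm:main}
Let $b$ and $\sigma$ satisfy \ref{A} and let $x\in\R$.
\begin{enumerate}[label=(\roman*)]
\item For every $H\in(1/2,1)$ and every $\tau$-regularization of $K$, equation \eqref{eq:reg} has exactly one solution $X^\tau$.
\item If $H\in(2/3,1)$, then equation \eqref{eq:SDE} with $Z=Z^{H,2}$ has a solution $X$ such that
\begin{equation}
\label{eq:rate}
\sup_{t\in[0,T]}\E|X_t-X_t^\tau|\leq C\tau^{\frac{3H}{2}-1}
\end{equation}
for every $\tau\in(0,T]$ and every $\tau$-regularization. The constant $C$ depends only on $T$, $H$, $A$, $b$, and $\sigma$.
\item The solution $X=X^x$ from (ii) is $(\mathcal F_t)$-adapted. If $x\leq y$, then
\[
X_t^x\leq X_t^y\ \text{ a.s.}\qquad\text{and}\qquad\E|X_t^x-X_t^y|\leq e^{\Lip(b)t}|x-y|,\quad t\in[0,T].
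\]
\end{enumerate}
\end{theorem}

The proof rests on the following estimate. Its point is that the norm $\|\Gamma_t-\tilde\Gamma_t\|$, which is of order $\kappa$ in our application, does not appear in it.

\begin{proposition}
\label{prop:stab}
Let $\Gamma$ and $\tilde\Gamma$ be $(\kappa,M)$-admissible step kernels. Let $u$ and $\tilde u$ be the corresponding solutions to equation \eqref{eq:visc} with $f=0$ and with the same smooth coefficients, $\nu$, and $x$. Set
\[
\Lambda:=\sup_{t\in[0,T]}\int_0^T\Big(|\ip{\Gamma_t-\tilde\Gamma_t}{\Gamma_s}|+|\ip{\Gamma_t-\tilde\Gamma_t}{\tilde\Gamma_s}|\Big)\d s .
\]
Then, for every $\eps\in(0,1/2]$,
\[
\sup_{t\in[0,T]}\E|u_t-\tilde u_t|\lesssim\kappa^2\left(\eps+\frac{\Lambda}{\eps}\right).
\]
\end{proposition}

\begin{proof}
We compare $u$ with a slightly rotated copy of $\tilde u$. Let $V\subset\h$ be the span of the values of both kernels, with orthonormal basis $e_1,\ldots,e_n$, and let $J:V\to V^\perp$ be a linear isometry. Put $c:=\sqrt{1-\eps^2}$. Then $U:=c\,\mathrm{Id}+\eps J$ is an isometry from $V$ into $\h$. Writing $\tilde u_t=\tilde U(t,I(e_1),\ldots,I(e_n))$, we define
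\[
v_t:=\tilde U(t,I(Ue_1),\ldots,I(Ue_n)),\qquad\Gamma_t':=U\tilde\Gamma_t,\qquad\Delta_t:=\Gamma_t-\Gamma_t' .
\]
The process $v$ solves equation \eqref{eq:visc} with the $(\kappa,M)$-admissible kernel $\Gamma'$.

\textit{Step 1.}\quad We bound the cost of the rotation. Let $y:=(I(e_i))_i$, $y':=(I(Je_i))_i$, and $y^\vartheta:=y\cos\vartheta+y'\sin\vartheta$. For each $\vartheta$, the pair $(y^\vartheta,\partial_\vartheta y^\vartheta)$ has the same law as $(y,y')$. Integration over $\vartheta\in[0,\arcsin\eps]$ therefore gives
\[
\E|v_t-\tilde u_t|\leq2\eps\E\Big|\sum_iy_i'\nabla_{e_i}\tilde u_t\Big| .
\]
We condition on $y'$, which is independent of $\tilde u$, and apply \autoref{lem:grad} in the direction $\sum_iy_i'e_i$. This yields
\begin{equation}
\label{eq:rotation}
\E|v_t-\tilde u_t|\lesssim\eps\kappa\int_0^T\E\Big|\sum_iy_i'\ip{e_i}{\tilde\Gamma_s}\Big|\d s\lesssim\eps\kappa^2 .
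\end{equation}

\textit{Step 2.}\quad Next, we show that the derivatives in the direction $\Delta_t$ are small. We have
\begin{align*}
\ip{\Delta_t}{\Gamma_s}&=c\ip{\Gamma_t-\tilde\Gamma_t}{\Gamma_s}+(1-c)\ip{\Gamma_t}{\Gamma_s},\\
\ip{\Delta_t}{\Gamma_s'}&=c\ip{\Gamma_t-\tilde\Gamma_t}{\tilde\Gamma_s}-(1-c)\ip{\tilde\Gamma_t}{\tilde\Gamma_s},
\end{align*}
and $1-c\leq\eps^2$. Hence \autoref{lem:grad} and \eqref{eq:adm} give
\begin{equation}
\label{eq:derivs}
\|\nabla_{\Gamma_t}u_t\|_*+\|\nabla_{\Gamma_t'}v_t\|_*\lesssim\kappa,\qquad
\|\nabla_{\Delta_t}u_t\|_*+\|\nabla_{\Delta_t}v_t\|_*\lesssim\kappa(\Lambda+\eps^2).
\end{equation}
From now on, the time index is omitted.

\textit{Step 3.}\quad Only first moments of the derivatives are under control, but products of two derivatives will appear. The rotation allows us to handle them. Let $G\in C_b^\infty(\R^2)$ vanish outside a strip $\{|z_1-z_2|\leq\eps\}$ and suppose that $\int|G(z_1,z_2)|\d z_2\leq m$ for all $z_1$ and $\int|G(z_1,z_2)|\d z_1\leq m$ for all $z_2$. We claim that, for $g,h\in\h$,
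\begin{equation}
\label{eq:mixed}
\big|\E[G(u,v)\,\nabla_gu\,\nabla_hv]\big|\leq\frac m\eps\min\big\{\|h\|\E|\nabla_gu|,\ \|g\|\E|\nabla_hv|\big\}.
\end{equation}
Let $h^\sharp:=\eps^{-1}JU^*h$. This vector is orthogonal to $V$, has norm at most $\|h\|/\eps$, and satisfies $\ip{h^\sharp}{Ue}=\ip{h}{Ue}$ for $e\in V$. Thus $\nabla_{h^\sharp}$ annihilates $u$ and $\nabla_gu$, while $\nabla_{h^\sharp}v=\nabla_hv$. With $\hat G(z_1,z_2):=\int_{-\infty}^{z_2}G(z_1,r)\d r$, we get from \eqref{eq:duality} that
\[
\E[G(u,v)\nabla_gu\nabla_hv]=\E\nabla_{h^\sharp}\big(\hat G(u,v)\nabla_gu\big)=\E\big[I(h^\sharp)\hat G(u,v)\nabla_gu\big].
\]
Since $|\hat G|\leq m$ and $I(h^\sharp)$ is independent of $\nabla_gu$, the first bound in \eqref{eq:mixed} follows. For the second one, the roles of $u$ and $v$ are exchanged. If $g_V$ is the projection of $g$ onto $V$, then $g^\flat:=g_V-c\eps^{-1}Jg_V$ is orthogonal to $UV$, has norm at most $\|g\|/\eps$, and satisfies $\nabla_{g^\flat}u=\nabla_gu$.

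\textit{Step 4.}\quad Let $\eta$ be the convolution of the absolute value with a smooth even probability density that is supported in $[-\eps,\eps]$ and bounded by $1/\eps$. Then
\[
\eta(r)\geq|r|,\quad\eta(0)\leq\eps,\quad|\eta'|\leq1,\quad0\leq\eta''\leq\frac2\eps\bm1_{[-\eps,\eps]},\quad\int\eta''=2 .
\]
Put $w:=u-v$; below, $\eta'$ and $\eta''$ are evaluated at $w$ unless an argument is shown. The viscosity contributes $-\nu\E[\eta''\|Dw\|^2]\leq0$ to the time derivative of $\E\eta(w)$. Therefore,
\begin{equation}
\label{eq:entropy}
\frac{\d}{\d t}\E\eta(w)\leq\Lip(b)\E|w|+\mathcal T,\qquad\mathcal T:=\E[\sigma(u)\nabla_\Gamma^2\eta']-\E[\sigma(v)\nabla_{\Gamma'}^2\eta'] .
\end{equation}
As $\nabla_\Gamma^2-\nabla_{\Gamma'}^2=\nabla_{\Gamma+\Gamma'}\nabla_\Delta$, one integration by parts gives
\[
\mathcal T=\E\big[\delta_\Gamma(\sigma(u)-\sigma(v))\,\eta''\,\nabla_\Gamma w\big]+\E\big[\delta_{\Gamma+\Gamma'}\sigma(v)\,\eta''\,\nabla_\Delta w\big]=\mathcal T_1+\mathcal T_2-\E[\eta''Q],
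\]
where
\begin{align*}
\mathcal T_1&:=\E\big[I(\Gamma)(\sigma(u)-\sigma(v))\,\eta''\,\nabla_\Gamma w\big],\\
\mathcal T_2&:=\E\big[I(\Gamma+\Gamma')\sigma(v)\,\eta''\,\nabla_\Delta w\big],\\
Q&:=\big(\varsigma(u)^2\nabla_\Gamma u-\varsigma(v)^2\nabla_\Gamma v\big)\nabla_\Gamma w+\varsigma(v)^2\,\nabla_{\Gamma+\Gamma'}v\,\nabla_\Delta w .
\end{align*}
The three terms are estimated separately.

\textit{Step 4.1}\quad For $\mathcal T_1$, define
\begin{align*}
P(z_1,z_2)&:=\int_0^{z_1-z_2}\eta''(r)\big(\sigma(z_2+r)-\sigma(z_2)\big)\d r,\\
R(z_1,z_2)&:=\int_0^{z_1-z_2}\eta''(r)\big(\sigma'(z_2+r)-\sigma'(z_2)\big)\d r .
\end{align*}
Since $\sigma$ and $\sigma'$ are Lipschitz, $|P|+|R|\lesssim\eps$. Moreover, $(\partial_1+\partial_2)P=R$, so that
\[
\nabla_\Gamma P(u,v)=(\sigma(u)-\sigma(v))\,\eta''\,\nabla_\Gamma w+R(u,v)\nabla_\Gamma v .
\]
By \eqref{eq:duality}, \eqref{eq:derivs}, and the identity $\nabla_\Gamma v=\nabla_{\Gamma'}v+\nabla_\Delta v$, we obtain
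\[
\mathcal T_1=\E\big[(I(\Gamma)^2-\|\Gamma\|^2)P(u,v)\big]-\E\big[I(\Gamma)R(u,v)\nabla_\Gamma v\big]\lesssim\eps\kappa^2(1+\Lambda).
\]

\textit{Step 4.2}\quad The boundedness of $\sigma$ and \eqref{eq:derivs} give
\[
\mathcal T_2\lesssim\frac\kappa\eps\|\nabla_\Delta w\|_*\lesssim\frac{\kappa^2}{\eps}(\Lambda+\eps^2).
\]

\textit{Step 4.3}\quad We use $\nabla_{\Gamma+\Gamma'}v\,\nabla_\Delta v=(\nabla_\Gamma v)^2-(\nabla_{\Gamma'}v)^2$ and complete the square in $Q$:
\begin{align*}
Q&=\big(\varsigma(u)\nabla_\Gamma u-\varsigma(v)\nabla_{\Gamma'}v\big)^2-(\varsigma(u)-\varsigma(v))^2\,\nabla_\Gamma u\,\nabla_\Gamma v\\
&\qquad-2\varsigma(u)\varsigma(v)\,\nabla_\Gamma u\,\nabla_\Delta v+\varsigma(v)^2\,\nabla_\Delta u\,\nabla_{\Gamma+\Gamma'}v .
\end{align*}
The first term is nonnegative and can be dropped from $-\E[\eta''Q]$. Each of the others contains one derivative of $u$ and one of $v$, so \eqref{eq:mixed} applies after multiplication by $\eta''$. We have $m\lesssim\eps^2$ for the second term, because $\varsigma$ is Lipschitz, and $m\lesssim1$ for the last two. Together with \eqref{eq:derivs}, this shows that
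\[
-\E[\eta''Q]\lesssim\eps\kappa\E|\nabla_\Gamma u|+\frac\kappa\eps\big(\E|\nabla_\Delta v|+\E|\nabla_\Delta u|\big)\lesssim\kappa^2\left(\eps+\frac\Lambda\eps\right).
\]

Altogether, $\mathcal T\lesssim\kappa^2(\eps+\Lambda/\eps)$. Since $w_0=0$, inequality \eqref{eq:entropy} and the Gronwall lemma give the same bound for $\sup_t\E|u_t-v_t|$. It remains to add \eqref{eq:rotation}.
\end{proof}

We are now ready to prove the main result.

\begin{proof}[Proof of \autoref{thm:main}]
Claim (i) is contained in \autoref{lem:reg}. Assume that $H>2/3$.

\textit{Step 1.}\quad We estimate the kernels first. Let $\Gamma$ and $\tilde\Gamma$ be two $\tau$-regularizations, with densities $\phi_t$ and $\tilde\phi_t$. By \eqref{eq:cov} and the bound $\phi_t\leq A/\tau$, we have $\|\Gamma_t\|^2\lesssim\tau^{-\alpha}$. If $|t-s|\geq4\tau$, then the supports of $\phi_t$ and $\phi_s$ are at distance at least $|t-s|/2$, so that $|\ip{\Gamma_t}{\Gamma_s}|\lesssim|t-s|^{-\alpha}$. For $|t-s|<4\tau$, the same bound follows from the Cauchy--Schwarz inequality. Thus both kernels are $(\kappa,M)$-admissible with $\kappa^2\lesssim\tau^{-\alpha}$ and with $M$ independent of $\tau$. Furthermore, $\phi_t-\tilde\phi_t$ has zero integral, so the Mean Value Theorem yields
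\[
|\ip{\Gamma_t-\tilde\Gamma_t}{\Gamma_s}|+|\ip{\Gamma_t-\tilde\Gamma_t}{\tilde\Gamma_s}|\lesssim
\begin{cases}
\tau|t-s|^{-\alpha-1},&|t-s|\geq4\tau,\\
\tau^{-\alpha},&|t-s|<4\tau .
\end{cases}
\]
Consequently, $\Lambda\lesssim\tau^{1-\alpha}$.

\textit{Step 2.}\quad We apply \autoref{prop:stab} with $\eps=\frac12(\tau/T)^{(1-\alpha)/2}$ to the viscous approximations from \autoref{lem:reg} and pass to the limit. The solutions $X^\tau$ and $\tilde X^\tau$ that correspond to $\Gamma$ and $\tilde\Gamma$ then satisfy
\begin{equation}
\label{eq:cauchy}
\sup_{t\in[0,T]}\E|X_t^\tau-\tilde X_t^\tau|\lesssim\tau^{-\alpha}\tau^{\frac{1-\alpha}{2}}=\tau^{\frac{3H}{2}-1}.
\end{equation}
If $\tau/2\leq\tau'\leq\tau$, then every $\tau'$-regularization is a $\tau$-regularization with $2A$ in place of $A$. Hence \eqref{eq:cauchy} also applies to such a pair of scales. The exponent is positive, so the solutions for the dyadic regularizations form a Cauchy sequence in $C([0,T],L^1(\Omega))$. Let $X$ be its limit. Summing the geometric series gives \eqref{eq:rate} for the dyadic regularizations. A general $\tau$-regularization is compared with the dyadic one whose scale lies in $(\tau/2,\tau]$.

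\textit{Step 3.}\quad Let $F\in\mathcal S_{\infty,b}$. For continuous $h$, the function $\ip{\Gamma_s}{h}$ tends to $\ip{K_s}{h}$ uniformly in $s$ as $\tau\to0$. Therefore, $\nabla_{\Gamma_s}^2F\to\nabla_{K_s}^2F$ uniformly on $[0,T]\times\Omega$. Since $b$ and $\sigma$ are Lipschitz, we can pass to the limit in the weak form of \eqref{eq:reg}. This gives \eqref{eq:weak} and proves (ii).

\textit{Step 4.}\quad By \autoref{lem:grad}, a viscous solution $u_t$ with $f=0$ has zero derivative in every direction orthogonal to $\{\Gamma_s:s\leq t\}$. These functions are supported in $[0,t+\tau]$, so $u_t$ and $X_t^\tau$ are $\mathcal F_{(t+\tau)\wedge T}$-measurable. The filtration is right-continuous, and hence $X$ is adapted. The remaining claims in (iii) hold for the viscous solutions by \eqref{eq:contraction}, and they are preserved by both limits.
\end{proof}

\section{The linear equation driven by an HP}
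\label{sec:linear}

We now let $H\in(1/2,1)$ be arbitrary and take $\sigma(x)=\lambda x$ with $\lambda\neq0$. For $k=2$, denote by $\mu_H>0$ the largest eigenvalue of the integral operator on $L^2([0,1])$ with the kernel given by the right-hand side of \eqref{eq:cov}.

\begin{theorem}
\label{thm:linear}
Consider equation \eqref{eq:SDE} with $Z=Z^{H,k}$ and $\sigma(x)=\lambda x$.
\begin{enumerate}[label=(\roman*)]
\item If $k=2$, $\lambda>0$, and $b$ is Lipschitz, then there is exactly one solution.
\item If $k=2$, $\lambda<0$, $b=0$, and $x\neq0$, then a solution exists if and only if $2|\lambda|\mu_HT^H<1$.
\item If $k\geq3$, $b=0$, $x\neq0$, and $X$ is a solution, then $X_t\notin L^p(\Omega)$ for all $t\in(0,T]$ and $p>1$. If, in addition, $k$ is even and $(-1)^{k/2}\lambda>0$, then there is no solution.
\end{enumerate}
\end{theorem}

The growth argument behind (iii) is familiar from white noise analysis; cf.\ \cite{PotStr91}. For (i) and (ii), we use the Feldman--H\'ajek theorem in the following form; see \cite[Chapters 2 and 6]{Bog98}. If $S$ is a symmetric Hilbert--Schmidt operator on $\h$ whose eigenvalues exceed $-1$, then there is a probability density $\varrho_S\in L^1(\Omega)$ with
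\[
\E\big[\varrho_Se^{\mathrm iI(h)}\big]=e^{-\frac12\ip{(1+S)h}{h}},\quad h\in\h .
\]
By the product formula for the Hellinger integral, $S\mapsto\varrho_S$ is continuous from the Hilbert--Schmidt norm to $L^1(\Omega)$.

\begin{proof}[Proof of \autoref{thm:linear}]
By Fourier inversion and a cut-off, identity \eqref{eq:weak} holds for all $F\in\mathcal S_{\infty,b}$ if and only if it holds for all $F=e^{\mathrm iI(h)}$ with $h\in C([0,T])$. For such $F$, we have $\nabla_{K_s}^kF=\mathrm i^k\ip{K_s}{h}^kF$. Solving the resulting linear ordinary differential equation, we see that $X\in C([0,T],L^1(\Omega))$ is a solution if and only if
\begin{equation}
\label{eq:fourier}
\E\big[X_te^{\mathrm iI(h)}\big]=x\,e^{-\frac12\|h\|^2}m_{0,t}(h)+\int_0^tm_{s,t}(h)\E\big[b(X_s)e^{\mathrm iI(h)}\big]\d s
\end{equation}
for all $t\in[0,T]$ and $h\in C([0,T])$, where $m_{s,t}(h):=\exp(\lambda\mathrm i^k\int_s^t\ip{K_r}{h}^k\d r)$.

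For $k=2$, we have $m_{s,t}(h)=e^{-\lambda\ip{S_{s,t}h}{h}}$, where $S_{s,t}$ is the nonnegative operator with kernel $\int_s^tK_r^{\otimes2}\d r$. By \eqref{eq:cov} and scaling, its Hilbert--Schmidt norm is $2^{-1/2}(t-s)^H$ and its largest eigenvalue is $\mu_H(t-s)^H$.

\textit{Step 1.}\quad Let $k=2$ and $\lambda>0$. Using an eigenbasis of $S_{s,t}$ with eigenvalues $(a_j)$, identify $L^1(\Omega)$ with $L^1(\R^\N,\gamma)$, where $\gamma$ is the standard Gaussian measure. Let $\gamma'$ be the product of the laws $N(0,2\lambda a_j)$. For $Y\in L^1(\Omega)$, we have $(Y\gamma)*\gamma'\ll\gamma*\gamma'\ll\gamma$. Let $P_{s,t}Y$ be the density of $(Y\gamma)*\gamma'$ with respect to $\gamma$. Then $P_{s,t}$ is a contraction on $L^1(\Omega)$, and
\[
\E\big[e^{\mathrm iI(h)}P_{s,t}Y\big]=m_{s,t}(h)\E\big[e^{\mathrm iI(h)}Y\big].
\]
If $Y=e^{I(g)-\|g\|^2/2}$, then $P_{s,t}Y$ is the density of the translate by $g$ of the measure $\varrho_{2\lambda S_{s,t}}\P$, so it is continuous in $(s,t)$. Such $Y$ span a dense subspace, and hence $P_{s,t}$ is strongly continuous. Now \eqref{eq:fourier} is equivalent to
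\[
X_t=P_{0,t}x+\int_0^tP_{s,t}b(X_s)\,\d s ,
\]
and this equation has exactly one solution in $C([0,T],L^1(\Omega))$ by the Picard iteration.

\textit{Step 2.}\quad Let $k=2$, $\lambda<0$, and $b=0$. If $2|\lambda|\mu_HT^H<1$, then $X_t:=x\varrho_{2\lambda S_{0,t}}$ satisfies \eqref{eq:fourier}. Otherwise, let $e$ be a unit eigenvector for the largest eigenvalue of $S_{0,T}$. For a solution $X$, identity \eqref{eq:fourier} extends to $h\in\h$ by continuity and gives $|\E[X_Te^{\mathrm irI(e)}]|\geq|x|$ for all $r\in\R$. This contradicts the Riemann--Lebesgue lemma.

\textit{Step 3.}\quad Let $k\geq3$ and $b=0$, and take $h\equiv1$. Then $a:=\int_0^t\ip{K_r}{h}^k\d r>0$ for $t>0$, and \eqref{eq:fourier} yields
\begin{equation}
\label{eq:entire}
\E\big[X_te^{zI(h)}\big]=x\exp\left(\tfrac12Tz^2+\lambda az^k\right),\quad z\in\mathrm i\R .
\end{equation}
If $X_t\in L^p(\Omega)$ with $p>1$, then by the H\"older inequality, the left-hand side is an entire function of $z$ bounded by $Ce^{C|z|^2}$. The right-hand side is entire of order $k>2$, which is a contradiction. If $k$ is even and $(-1)^{k/2}\lambda>0$, then the right-hand side of \eqref{eq:entire} is unbounded on $\mathrm i\R$, whereas the left-hand side is bounded there by $\E|X_t|$.
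\end{proof}

\appendix

\section{Auxiliary lemmas}
\label{sec:app}

In this section, $k=2$, $H\in(1/2,1)$, and $\Gamma$ is a $(\kappa,M)$-admissible step kernel.

\subsection{An auxiliary lemma on the viscous equation}

We call a process $v_t=U(t,I(e_1),\ldots,I(e_n))$ \emph{regular} if $[0,T]$ can be split into finitely many intervals on each of which $U$ is smooth and every derivative of $U$ is bounded by a polynomial in the space variable, uniformly in $t$.

\begin{lemma}
\label{lem:smooth}
Equation \eqref{eq:visc} has a regular solution that is continuous in $t$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_n$ be an orthonormal basis of a space that contains the values of $\Gamma$ and the functions $h_i$ occurring in $f$. It suffices to treat one interval on which $\Gamma_t=g\in\R^n$ and $f_t=f$ are constant, with a smooth initial datum whose derivatives grow polynomially. On this interval, the equation reads
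\begin{equation}
\label{eq:pde}
\partial_tU=\operatorname{div}\big((\nu\,\mathrm{Id}+\sigma'(U)\,g\otimes g)\nabla U\big)-\big(\nu y+2\sigma'(U)(g\cdot y)g\big)\cdot\nabla U+\big((g\cdot y)^2-|g|^2\big)\sigma(U)+b(U)+f
\end{equation}
for $y\in\R^n$. It is quasilinear and uniformly parabolic. If $m$ and then $B$ are large, the functions $\pm Be^{Bt}(1+|y|^2)^m$ enclose the initial datum and take their values outside the support of $\sigma'$. Since $\sigma$ and $f$ are bounded and $b$ is Lipschitz, they are a strict supersolution and a strict subsolution, respectively.

We solve \eqref{eq:pde} on balls, with the initial datum as the boundary value, by \cite[Chapter V]{LSU68}. The solutions stay between the two barriers. By the interior estimates, a subsequence converges, as the radius tends to infinity, to a smooth solution $U$ of polynomial growth. Now regard \eqref{eq:pde} as a linear equation. Its ellipticity constants are uniform and its other coefficients grow polynomially. The H\"older estimate of \cite[Chapter III]{LSU68}, applied on parabolic cylinders of radius $(1+|y|)^{-1}$, bounds the local H\"older norm of $U$, and hence those of the coefficients, by a polynomial in $|y|$. The Schauder estimates of \cite[Chapter IV]{LSU68}, applied on cylinders of polynomially small radius, then give polynomial bounds for all derivatives by induction. These estimates hold up to the initial time because the datum is smooth.
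\end{proof}

\subsection{Auxiliary lemmas on $L^1$-estimates}

The next lemma is a form of the Kato inequality.

\begin{lemma}
\label{lem:kato}
Let $a$, $\beta$, $r$, and $v$ be regular processes with $0\leq a\leq\|\varsigma\|_\infty^2$ and $\beta\leq\Lip(b)$. Suppose that $v$ is continuous in $t$ and that
\[
\partial_tv=\delta_{\Gamma_t}^2(av)+\nu\OU v+\beta v+r .
\]
Then, for $\zeta(z)=|z|$ and for $\zeta(z)=\max\{z,0\}$,
\[
\E\zeta(v_t)\leq e^{\Lip(b)t}\left(\E\zeta(v_0)+\int_0^t\E|r_s|\,\d s\right),\qquad\|v_t\|_*\lesssim\|v_0\|_*+\int_0^t\|r_s\|_*\,\d s .
\]
\end{lemma}

\begin{proof}
Let $\zeta_\theta(z)$ be $\sqrt{z^2+\theta^2}$ in the first case and $\frac12(z+\sqrt{z^2+\theta^2})$ in the second. From $\delta_g^2(av)=v\,\delta_g^2a-2\,\delta_ga\,\nabla_gv+a\nabla_g^2v$, we get
\[
\zeta_\theta'(v)\,\delta_g^2(av)=\delta_g^2\big(a\zeta_\theta(v)\big)-a\zeta_\theta''(v)(\nabla_gv)^2+\big(v\zeta_\theta'(v)-\zeta_\theta(v)\big)\delta_g^2a .
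\]
The middle term is nonpositive, and $|z\zeta_\theta'(z)-\zeta_\theta(z)|\leq\theta$. Also, $\zeta_\theta'(v)\OU v\leq\OU\zeta_\theta(v)$. We multiply the equation by $\Phi\zeta_\theta'(v)$ for a nonnegative $\Phi\in\mathcal P$, use \eqref{eq:duality}, and let $\theta\to0$. The result is
\[
\E[\Phi\zeta(v_t)]\leq\E[\Phi\zeta(v_0)]+\int_0^t\E\Big[\zeta(v_s)\big(a_s\nabla_{\Gamma_s}^2\Phi+\nu\OU\Phi+\Lip(b)\Phi\big)+\Phi|r_s|\Big]\d s .
\]
The choice $\Phi=1$ gives the first claim. If $\Phi=1+I(h)^2$ with $\|h\|\leq1$, then $\OU\Phi\leq2\Phi$ and $\nabla_{\Gamma_s}^2\Phi\leq2\ip{\Gamma_s}{h}^2\Phi$. By \eqref{eq:adm} and the Schur test, the operator on $\h$ with kernel $\ip{\Gamma_t}{\Gamma_s}$ has norm $\lesssim1$, which means that $\int_0^T\ip{\Gamma_s}{h}^2\d s\lesssim1$. The Gronwall lemma gives the second claim.
\end{proof}

Let $u$ and $u'$ solve equation \eqref{eq:visc} with the same kernel, coefficients, and $\nu$, and with data $(x,f)$ and $(x',f')$. Their difference satisfies the assumptions of \autoref{lem:kato}, with $a$ and $\beta$ given by the difference quotients of $\sigma$ and $b$. Hence, for both choices of $\zeta$,
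\begin{equation}
\label{eq:contraction}
\E\zeta(u_t-u_t')\leq e^{\Lip(b)t}\left(\zeta(x-x')+\int_0^t\E|f_s-f_s'|\,\d s\right).
\end{equation}
In particular, the solution from \autoref{lem:smooth} is unique.

\begin{lemma}
\label{lem:grad}
Let $u$ solve equation \eqref{eq:visc} and let $N_f:=\sup_{\|g\|\leq1}\int_0^T\|\nabla_gf_s\|_*\,\d s$. Then, for all $g\in\h$ and $t\in[0,T]$,
\[
\|\nabla_gu_t\|_*\lesssim\kappa(1+N_f)\int_0^t|\ip{g}{\Gamma_s}|\,\d s+N_f\|g\| .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:comm}, the process $v=\nabla_gu$ satisfies the assumptions of \autoref{lem:kato} with $v_0=0$, $a=\sigma'(u)$, $\beta=b'(u)-\nu$, and
\[
r_t=2\ip{g}{\Gamma_t}\,\delta_{\Gamma_t}\sigma(u_t)+\nabla_gf_t .
\]
Put $m(t):=\|\nabla_{\Gamma_t}u_t\|_*$; this function is bounded because $u$ is regular. Since $\sigma$ and $\sigma'$ are bounded, $\|\delta_{\Gamma_t}\sigma(u_t)\|_*\lesssim\kappa+m(t)$. Thus
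\begin{equation}
\label{eq:gradaux}
\|\nabla_gu_t\|_*\lesssim\int_0^t|\ip{g}{\Gamma_s}|\,(\kappa+m(s))\,\d s+N_f\|g\| .
\end{equation}
For $g=\Gamma_t$, this and \eqref{eq:adm} give $m(t)\lesssim\kappa(1+N_f)+\int_0^t(t-s)^{-\alpha}m(s)\,\d s$. By the Gronwall lemma for weakly singular kernels \cite[Lemma 7.1.1]{Hen81}, we have $m(t)\lesssim\kappa(1+N_f)$. Inserting this into \eqref{eq:gradaux} proves the claim.
\end{proof}

\subsection{Auxiliary lemmas on the regularized equation}

Assume \ref{A}. Solutions to the equation with a prescribed source $f\in L^1([0,T]\times\Omega)$,
\begin{equation}
\label{eq:source}
\partial_tY_t=\delta_{\Gamma_t}^2\sigma(Y_t)+f_t,\quad Y_0=x,
\end{equation}
are understood in the same sense as for equation \eqref{eq:reg}.

\begin{lemma}
\label{lem:uniq}
Equation \eqref{eq:source} has at most one solution.
\end{lemma}

\begin{proof}
We argue as in \cite{BreCra79}. Let $Y$ and $Y'$ be two solutions. By induction, it suffices to consider an interval $[t_0,t_1]$ on which $\Gamma_t=\ell e$ with $\ell\geq0$ and $\|e\|=1$, and to assume that $Y_{t_0}=Y'_{t_0}$. We regard random variables as functions of $y=I(e)$ and of the independent family $\omega'=(I(h))_{h\perp e}$. Let $\varphi$ be the standard normal density, and set
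\[
\rho:=(Y-Y')\,\varphi(y),\qquad q:=\ell^2\big(\sigma(Y)-\sigma(Y')\big)\varphi(y),\qquad p_t:=\int_{t_0}^tq_s\,\d s .
\]
Then $\rho q\geq0$, $|q|\lesssim\varphi(y)$, and $q=0$ wherever $\rho=0$. We test the equations with products of a function from $C_c^\infty(\R)$ of $y$ and a smooth bounded function of $\omega'$. This shows that, for almost every $\omega'$, we have $\rho\in L^1([t_0,t_1]\times\R)$ and $\rho=\partial_y^2p$ in the sense of distributions.

Fix such an $\omega'$ and denote mollification in $y$ by a superscript $\theta$. Then
\[
\int_{t_0}^{t_1}\!\int_\R\rho^\theta q^\theta\,\d y\,\d t=\int_{t_0}^{t_1}\!\int_\R\partial_y^2p^\theta\,\partial_tp^\theta\,\d y\,\d t=-\frac12\int_\R(\partial_yp_{t_1}^\theta)^2\,\d y\leq0 .
\]
As $\theta\to0$, we have $\rho^\theta\to\rho$ in $L^1$ and $q^\theta\to q$ boundedly almost everywhere. Therefore, $\iint\rho q\leq0$. It follows that $q=0$, and consequently $p=0$ and $\rho=0$.
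\end{proof}

Coefficients that satisfy \ref{A} can be approximated by smooth ones. Let $b_n$ be mollifications of $b$, let $\varsigma_n$ be mollifications of $\varsigma$ multiplied by cut-off functions, and put $\sigma_n(z):=\sigma(0)+\int_0^z\varsigma_n^2$. This can be done so that the quantities in \eqref{eq:constants} remain bounded, $\Lip(b_n)\leq\Lip(b)$, and $\varsigma_n\to\varsigma$ in $L^2(\R)$. Then $b_n\to b$ and $\sigma_n\to\sigma$ uniformly. We fix such a sequence, and we take $\nu_n:=1/n$.

\begin{lemma}
\label{lem:reg}
Equation \eqref{eq:reg} has exactly one solution. It is the limit in $C([0,T],L^1(\Omega))$ of the solutions to equation \eqref{eq:visc} with the data $b_n$, $\sigma_n$, $\nu_n$, and $f=0$.
\end{lemma}

\begin{proof}
\textit{Step 1.}\quad Fix an $\mathcal S_b$-valued step process $f$ and let $u^n$ solve equation \eqref{eq:visc} with $b_n$, $\sigma_n$, $\nu_n$, and $f$. All $u^n_t$ are functions of one and the same finite Gaussian vector. We apply \autoref{lem:kato} to $v=u^n$, with $r=\sigma_n(0)\delta_{\Gamma_t}^21+b_n(0)+f$. It shows that $\|u_t^n\|_*$ is bounded in $n$ and $t$. By \autoref{lem:grad}, so is $\E\|Du_t^n\|$. The Rellich theorem on balls, together with the weight in $\|\cdot\|_*$, implies that all $u_t^n$ lie in a compact set $\mathcal K\subset L^1(\Omega)$.

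For $F\in\mathcal S_b$, the functions $t\mapsto\E[Fu_t^n]$ are Lipschitz uniformly in $n$, by the equation and \eqref{eq:duality}. The functionals $\E[F\,\cdot\,]$ separate the points of $\mathcal K$, so they generate its uniform structure. By the Arzel\`a--Ascoli theorem, $(u^n)$ is relatively compact in $C([0,T],L^1(\Omega))$. Since $\nu_n\E[F\OU u_t^n]\to0$ uniformly in $t$, every limit point solves equation \eqref{eq:reg} with the additional source $f$.

\textit{Step 2.}\quad Apply \textit{Step 1} with $b_n=b=0$. By \autoref{lem:uniq}, the whole sequence converges to the unique solution $\mathcal Rf$ of equation \eqref{eq:source}. By \eqref{eq:contraction},
\[
\E|(\mathcal Rf)_t-(\mathcal Rf')_t|\leq\int_0^t\E|f_s-f_s'|\,\d s .
\]
The $\mathcal S_b$-valued step processes are dense in $L^1([0,T]\times\Omega)$, and the weak form of \eqref{eq:source} is preserved by limits. Hence $\mathcal R$ extends, with the same estimate, to all integrable $f$, and $\mathcal Rf$ is the unique solution to equation \eqref{eq:source}.

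\textit{Step 3.}\quad Every solution $Y$ to equation \eqref{eq:reg} therefore satisfies $Y=\mathcal R(b(Y))$. For two solutions, we get $\E|Y_t-Y_t'|\leq\Lip(b)\int_0^t\E|Y_s-Y_s'|\,\d s$, and so $Y=Y'$. The existence of a solution and the convergence of the whole sequence now follow from \textit{Step 1} with $f=0$.
\end{proof}

\end{document}
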